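\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\nH}{\nabla_{\mathcal{H}_+}}
\newcommand{\fa}{f_{\mathrm{app}}}
\newcommand{\tfa}{\tilde f_{\mathrm{app}}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Gelfand-Shilov radius for the Landau equation]
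{The sharp short-time Gelfand-Shilov radius for\\ the spatially homogeneous Landau equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the spatially homogeneous Landau equation with a hard potential of exponent $\gamma$, and an $L^2$ fluctuation of the Maxwellian of arbitrary size. We prove that the fluctuation enters the Gelfand-Shilov class $S^1_1(\R^3)$ with radius at least $(1-o(1))\sqrt{(2\gamma+7)\lambda\,t|\log t|}$ as $t\to0$, where $\lambda$ is the ellipticity constant of the initial datum. If $\gamma$ is not an even integer, generic data attain this rate and this constant along a sequence of times. If $\gamma$ is an even integer, the radius has a positive lower bound independent of $t>0$.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}
This paper concerns the Cauchy problem for the spatially homogeneous Landau equation
\begin{equation}\label{landau}
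\partial_tf=Q(f,f),\qquad f|_{t=0}=f_0,
\end{equation}
for a density $f(t,v)\ge0$, $t\ge0$, $v\in\R^3$. The collision operator is
\[
Q(h,f)=\nabla\cdot\big((a*h)\nabla f-(b*h)f\big)=(a*h):\nabla^2f-(c*h)f,
\]
where, for some $\gamma\ge0$,
\[
a(v)=|v|^\gamma(|v|^2I-v\otimes v),\quad b=\nabla\cdot a=-2|v|^\gamma v,\quad c=\nabla\cdot b=-2(\gamma+3)|v|^\gamma.
\]
With $\mu(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$, the fluctuation $g$ is defined by $f=\mu+\sqrt\mu\,g$. We take the initial datum in
\[
\D=\Big\{f_0=\mu+\sqrt\mu\,g_0:\ g_0\in L^2(\R^3),\ f_0\ge0,\ \int|v|^2f_0\,dv<4\int f_0\,dv\Big\}.
\]
The last condition holds whenever $f_0$ has the mass and energy of $\mu$, however large $g_0$ is. It also holds whenever $g_0$ is small. For the $L^2$ distance between fluctuations, $\D$ is an open subset of a complete metric space, hence a Baire space. Each $f_0\in\D$ generates a unique global solution (Proposition \ref{cauchy}).

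The analytic Gelfand-Shilov space $S^1_1(\R^3)$ consists of the functions $g$ such that $e^{r\sqrt{\mathcal H}}g\in L^2$ for some $r>0$, where $\mathcal H=-\Delta+|v|^2/4$. We study the Gelfand-Shilov radius and the usual radius of analyticity,
\[
\rho(t)=\sup\{r:\ e^{r\sqrt{\mathcal H}}g(t)\in L^2\},\qquad
\rad(t)=\sup\{r:\ e^{r|\xi|}\hat f(t)\in L^2\}.
\]

For $0<\gamma\le1$, Desvillettes and Villani \cite{DV} constructed solutions that are Schwartz functions for $t>0$, and Chen, Li and Xu \cite{CLX} showed that these are analytic. Fournier and Heydecker \cite{FH} obtained Gaussian moments and analyticity for measure data. For $\gamma=0$ the fluctuation even belongs to $S^{1/2}_{1/2}$, see \cite{MPX}. The work closest to ours is that of H.-G.~Li and C.-J.~Xu \cite{LX}. For $\gamma\ge0$, and assuming that $\sup_t\|g(t)\|_{L^2}$ is small, they proved the estimate \eqref{LXest} below, which gives $\rho(t)\ge c_0\min(\sqrt t,1)$. Smoothing for small data in the inhomogeneous case is studied in \cite{CaoLX,XX,LLW}. There too the best velocity radius obtained is of order $\sqrt t$.

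For the Navier-Stokes equations with subcritical data, Herbst and Skibsted \cite{HS} found a lower bound of order $\sqrt{t|\log t|}$ for the radius of analyticity and asked whether it is optimal; see also \cite{CGZ,LZ}. A sharp upper bound is known for a model equation that preserves positivity of the Fourier transform \cite{cheap}. The Landau equation is quasilinear and nonlocal, and no such positivity is available.

As in \cite{LX}, let $A_{+,j}=\frac{v_j}2-\partial_j$ and
\[
\|\nH^mg\|_{L^2}^2=\sum_{|\alpha|=m}\frac{m!}{\alpha!}\|A_+^\alpha g\|_{L^2}^2 .
\]
We check in the Appendix that
\begin{equation}\label{radii}
\frac1{\rho(t)}=\limsup_{m\to\infty}\Big(\frac{\|\nH^mg(t)\|_{L^2}}{m!}\Big)^{1/m},\qquad \rho(t)\le\rad(t).
\end{equation}
The ellipticity constant of $f_0\in\D$ is the positive number
\[
\lambda(f_0)=\inf\{(a*f_0)(v)e\cdot e:\ v\in\R^3,\ e\in\mathbb S^2\}.
\]
Our first theorem removes the smallness assumption and enlarges the radius.

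\begin{theorem}\label{lower}
Let $\gamma\ge0$ and $f_0\in\D$.

{\rm(i)} There is $C>0$ such that, with $\tilde t=\min(t,1)$,
\begin{equation}\label{LXest}
\tilde t^{\,m/2}\|\nH^mg(t)\|_{L^2}\le C^{m+1}m!,\qquad t>0,\ m\in\N.
\end{equation}

{\rm(ii)} Let $\gamma>0$ and $0<\lambda'<\lambda(f_0)$. There are $t_0,C>0$ such that
\begin{equation}\label{mainest}
\|\nH^mg(t)\|_{L^2}\le C\,\frac{(m+1)!}{r^m}\exp\Big(\frac{r^2}{4\lambda't}\Big),\qquad 0<t\le t_0,\ m\in\N,
\end{equation}
for all $0<r\le\sqrt{(2\gamma+7)\lambda't|\log t|}$. Consequently
\[
\liminf_{t\to0}\frac{\rho(t)}{\sqrt{t|\log t|}}\ge\sqrt{(2\gamma+7)\lambda(f_0)}.
\]

{\rm(iii)} If $\gamma\in\{2,4,6,\dots\}$, then \eqref{mainest} holds for $0<r\le r_0$, with $r_0>0$ independent of $t$, and $\inf_{t>0}\rho(t)>0$.
\end{theorem}

The second theorem shows that (ii) is optimal, constant included, for every other $\gamma>0$.

\begin{theorem}\label{upper}
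Let $\gamma>0$ not be an even integer. For all $f_0$ in a residual, hence dense, subset of $\D$,
\[
\liminf_{t\to0}\frac{\rho(t)}{\sqrt{t|\log t|}}=\liminf_{t\to0}\frac{\rad(t)}{\sqrt{t|\log t|}}=\sqrt{(2\gamma+7)\lambda(f_0)}.
\]
\end{theorem}

\begin{remark}
Theorem \ref{upper} covers the physical range $0<\gamma\le1$, and its data include arbitrarily small fluctuations. For these, $\lambda(f_0)$ is close to
$\lambda(\mu)=2^{3+\gamma/2}\Gamma(\frac{\gamma+5}2)/(3\sqrt\pi)$. The theorem concerns the lower limit only: we do not claim that the quotient converges. For even $\gamma\ge2$ we do not determine the exact radius.
\end{remark}

The constant has a simple origin. Convolution with $a$ maps $L^2$ functions of frequency $1/r$ into $L^\infty$ with norm $r^{\gamma+7/2}$, while at distance $r$ from $\R^3$ the solution has $L^2$ norm at most about $e^{r^2/4\lambda t}$. The complexified equation stays parabolic as long as the product of these two numbers is small. To prove optimality, we construct data for which the diffusion coefficient vanishes at a complex point just beyond this threshold, and show that the solution cannot be holomorphic around that point.

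Several tools are borrowed. Complex translations proportional to time come from Gruji\'c and Kukavica \cite{GK}, and analyticity through dependence on parameters from Angenent \cite{Ang}. Section \ref{S6} uses Nagumo's weighted norms for the Cauchy-Kovalevskaya theorem, as presented in \cite{Wal}.

Section \ref{S2} contains the estimates on $Q$, and Section \ref{S3} its coercivity and the global Cauchy theory. Theorem \ref{lower} is proved in Section \ref{S4}. Section \ref{S5} describes solutions carrying two wave packets, from which Theorem \ref{upper} is deduced in Section \ref{S6}. The Appendix compares the radii and computes $\lambda(\mu)$.

\section{Analysis of the Landau operator}\label{S2}
Throughout, $\la v\ra=(1+|v|^2)^{1/2}$, $D=-i\nabla$, the dot product on $\CC^3$ is bilinear, and
\[
p=\gamma+5,\qquad s=p-\tfrac32=\gamma+\tfrac72 .
\]

\subsection*{The trilinear estimate}
For $\zeta\in\CC^3$ put $|\zeta|_v^2=\la v\ra^\gamma(|\zeta|^2+|v\times\zeta|^2)$. For complex-valued $u$ and $G=e^{\beta|v|^2}u$, put
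\[
\|u\|_X=\|G\|_{L^2},\qquad \|u\|_Y^2=\int\big(|\nabla G|_v^2+\la v\ra^{\gamma+2}|G|^2\big)dv .
\]
The second norm is a form of Guo's dissipation norm \cite{Guo}. We take $\beta=1/4$. All statements up to Lemma \ref{linear} also hold for $\beta=1/8$, which will serve in one uniqueness argument. The embedding $Y\subset X$ is dense and compact. We write $Y'$ for the antidual of $Y$, and $\la\cdot,\cdot\ra$ for the pairing that extends the scalar product of $X$. Note that $\|\nabla u\|_X\le C\|u\|_Y$ and $\|\nabla\cdot J\|_{Y'}\le C\|J\|_X$.

Let $\|h\|_{L^1_{\gamma+2}}=\|\la v\ra^{\gamma+2}h\|_{L^1}$, which is at most $C\|h\|_X$. For $0<\ell\le1$ we measure the coefficients of $Q(h,\cdot)$ by
\[
[h]_\ell=\sup_{v,\zeta,\zeta'}\frac{|(a*h)(v)\zeta\cdot\zeta'|}{|\zeta|_v|\zeta'|_v}+\sup_v\frac{|(b*h)(v)|}{\la v\ra^{\gamma+1}+\ell^{-1}} .
\]
This seminorm increases with $\ell$. The next lemma refines the trilinear estimate of \cite{LX}.

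\begin{lemma}\label{tri}
Uniformly in $0<\ell\le1$,
\begin{gather}
[h]_\ell+[\partial_jh]_\ell\le C\|h\|_{L^1_{\gamma+2}},\label{coef}\\
\|Q(h,u)\|_{Y'}\le C[h]_\ell\big(\|u\|_Y+\ell^{-1}\|u\|_X\big).\label{trilin}
\end{gather}
In particular $\|Q(h,u)\|_{Y'}\le C\|h\|_X\|u\|_Y$.
\end{lemma}
\begin{proof}
We have $a(v)\zeta\cdot\zeta'=|v|^\gamma(v\times\zeta)\cdot(v\times\zeta')$, and hence
\[
|\partial_ja(v)\zeta\cdot\zeta'|\le C|v|^\gamma\big(|\zeta||v\times\zeta'|+|\zeta'||v\times\zeta|\big).
\]
Also $|\nabla b|\le C|v|^\gamma$. So \eqref{coef} follows from $|v-v_*|\le\la v\ra\la v_*\ra$ and
$|(v-v_*)\times\zeta|^2\le\la v_*\ra^2(|\zeta|^2+|v\times\zeta|^2)$. Next, with $G'=e^{\beta|v|^2}u'$,
\begin{equation}\label{form}
-\la Q(h,u),u'\ra=\int\big((a*h)(\nabla G-2\beta vG)-(b*h)G\big)\cdot\overline{(\nabla G'+2\beta vG')}\,dv .
\end{equation}
Since $|v|_v\le\la v\ra^{1+\gamma/2}$, the Cauchy-Schwarz inequality gives \eqref{trilin}.
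\end{proof}

\subsection*{Complex translations}
Away from the origin, the Fourier transform of $|v|^\gamma$ is
\[
2^{\gamma+3}\pi^{3/2}\,\frac{\Gamma((\gamma+3)/2)}{\Gamma(-\gamma/2)}\,|\xi|^{-\gamma-3}.
\]
Thus on $\R^3\setminus\{0\}$ the symbols $\hat a,\hat b,\hat c$ are analytic and homogeneous of degrees $-p$, $1-p$, $2-p$, and $\hat c(\xi)=-\hat a(\xi)\xi\cdot\xi$. They vanish there if $\gamma$ is an even integer. Otherwise
\[
\kappa:=\hat a_{11}(e_1)=-\hat c(e_1)\in\R\setminus\{0\}.
\]
For $z\in\CC^3$ we define the translate $h^z=h(\cdot+z)$ by $\widehat{h^z}=e^{iz\cdot\xi}\hat h$. Fix a smooth $\chi$ with $0\le\chi\le1$, equal to $1$ for $|\xi|\le1/20$ and to $0$ for $|\xi|\ge1/10$.

\begin{lemma}\label{transl}
Let $|z|\le\ell\le1$ and $\la v\ra^kh\in L^2$ for all $k$. Then
\begin{equation}\label{low}
\|\chi(\ell D)h^z\|_{L^1_{\gamma+2}}\le C\|h\|_{L^1_{\gamma+2}}.
\end{equation}
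If $\hat h$ vanishes for $|\xi|\le1/(20\ell)$, then
\begin{equation}\label{high}
\|a*h\|_{L^\infty}+\ell\|b*h\|_{L^\infty}+\ell^2\|c*h\|_{L^\infty}\le C_\gamma\ell^s\|h\|_{L^2}.
\end{equation}
If $\la v\ra^kh^z\in L^2$ for all $k$, then
\begin{align}
[h^z]_\ell&\le C\|h\|_{L^1_{\gamma+2}}+C_\gamma\ell^s\|h^z\|_{L^2},\label{T1}\\
[h^z-h]_\ell&\le C\ell\|h\|_X+C_\gamma\ell^s\|h^z\|_{L^2}.\label{T2}
\end{align}
When $\gamma$ is an even integer, one can take $C_\gamma=0$.
\end{lemma}
\begin{proof}
The functions $\chi(\xi)e^{iz\cdot\xi/\ell}$ form a bounded set in the Schwartz space. So the kernels of the multipliers $\chi(\ell\xi)e^{iz\cdot\xi}$ are bounded in $L^1_{\gamma+2}$, which gives \eqref{low}. The bound \eqref{high} follows from the homogeneity of the symbols and the Cauchy-Schwarz inequality. For the last two estimates, split with $\chi(\ell D)$ and apply \eqref{high} to the high frequencies. For the low frequencies use \eqref{coef}, \eqref{low} and
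\[
\chi(\ell D)(h^z-h)=\int_0^1z\cdot\nabla\chi(\ell D)h^{\theta z}\,d\theta.\qedhere
\]
\end{proof}

\section{Coercivity and the Cauchy problem}\label{S3}
The ellipticity and moment arguments of this section follow \cite{DV}. We give them because we need all $\gamma\ge0$.

\begin{proposition}\label{coer}
Let $f_0\in\D$ have mass $M_0$ and second moment $E_0$. Then
\begin{gather}
(a*f_0)(v)\zeta\cdot\bar\zeta\ge c_0|\zeta|_v^2,\label{ell}\\
-\re\la Q(f_0,u),u\ra\ge c_0\|u\|_Y^2-C_0\|u\|_X^2.\label{gar}
\end{gather}
The constants $c_0,C_0>0$ depend only on $\gamma,M_0,E_0$ and on upper bounds for $\int f_0\log f_0$ and $\int\la v\ra^{\gamma+4}f_0$.
\end{proposition}
\begin{proof}
It suffices to prove \eqref{ell} for real $\zeta$ with $|\zeta|^2+|v\times\zeta|^2=1$. Choose a ball $B_R$ carrying half of the mass, and let $0<\epsilon\le1/2$. If the set $\{v_*\in B_R:|(v-v_*)\times\zeta|\le\epsilon\}$ is not empty, then $|\zeta|\ge1/(2R+2)$, so its measure is at most $C_R\epsilon^2$. If $\{v_*\in B_R:|v-v_*|\le\epsilon\la v\ra\}$ is not empty, then $|v|\le2R+1$, so its measure is at most $C_R\epsilon^3$. By the entropy bound, for small $\epsilon$ these two sets together carry at most a quarter of the mass. Integrating over the rest of $B_R$ gives \eqref{ell}.

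By \eqref{form} and an integration by parts,
\begin{equation}\label{ident}
-\re\la Q(f_0,u),u\ra=\int(a*f_0)\nabla G\cdot\nabla\bar G\,dv+\int\mathcal V|G|^2dv,
\end{equation}
where
\[
\mathcal V(v)=\int|v-v_*|^\gamma\big(4\beta(v-v_*)\cdot v-4\beta^2|v\times v_*|^2-\gamma-3\big)f_0(v_*)\,dv_* .
\]
For $|v|\ge1$ we have $|v-v_*|^\gamma/|v|^\gamma=1+O(\la v_*\ra^{\gamma+1}/|v|)$. Therefore
\[
|v|^{-\gamma-2}\mathcal V(v)\ge4\beta(M_0-\beta E_0)-C/|v|.
\]
Since $\beta E_0<M_0$, we get $\mathcal V\ge c_0\la v\ra^{\gamma+2}-C_0$, and \eqref{gar} follows.
\end{proof}

By \eqref{ell}, $\lambda(f_0)>0$, and the infimum is attained if $\gamma>0$. By \eqref{coef} and \eqref{ell}, $|(a*h)e\cdot e|\le C\|h\|_X\,(a*f_0)e\cdot e$, so $\lambda$ is continuous on $\D$.

\begin{corollary}\label{sharpgar}
Let $f^\circ\in\D$ and $0<\lambda'<\lambda(f^\circ)$. If $\gamma=0$, assume also that $\lambda'$ is small enough. There are $c_0,C_0>0$, and for each $\eta>0$ a number $\delta>0$, such that $0<\ell\le1$ and $[h-f^\circ]_\ell\le\delta$ imply
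\[
-\re\la Q(h,u),u\ra\ge\lambda'\|\nabla u\|_X^2+c_0\|u\|_Y^2-(C_0+\eta\ell^{-2})\|u\|_X^2 .
\]
\end{corollary}
\begin{proof}
We have $\|\nabla u\|_X^2=\|\nabla G\|_{L^2}^2+4\beta^2\|vG\|_{L^2}^2+6\beta\|G\|_{L^2}^2$. In \eqref{ident} for $f^\circ$, the fraction $\lambda'/\lambda(f^\circ)$ of the first integral controls $\lambda'\|\nabla G\|_{L^2}^2$, and $4\beta^2\lambda'|v|^2\le\frac12\mathcal V+C$. This proves the inequality for $h=f^\circ$, with $\eta=0$. By \eqref{trilin}, replacing $f^\circ$ by $h$ costs at most $C\delta(\|u\|_Y^2+\ell^{-2}\|u\|_X^2)$.
\end{proof}

Let $Z=L^2(0,1;Y)\cap H^1(0,1;Y')$, which embeds in $C([0,1];X)$. For $t\in\CC$ and $h\in C([0,1];X)$, we call $(t,h)$ \emph{coercive} if \eqref{gar} holds with $th(\theta)$ in place of $f_0$, with constants independent of $\theta\in[0,1]$. By Lemma \ref{tri} this is an open condition.

\begin{lemma}\label{linear}
Let $(t,h)$ be coercive, $u\in L^2(0,1;Y)$ and $z\in\CC^3$. Then
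\[
w\mapsto\big(\partial_\theta w-tQ(h,w)-tQ(w,u)-z\cdot\nabla w,\ w(0)\big)
\]
is an isomorphism from $Z$ onto $L^2(0,1;Y')\times X$. The norm of its inverse is bounded in terms of $|t|$, $|z|$, the coercivity constants and the norms of $h$ and $u$.
\end{lemma}
\begin{proof}
For $u=0$ this is Lions' theorem for a bounded measurable family of forms on $Y$ satisfying a uniform G\aa rding inequality \cite[Chapter 3]{LM}. In general,
\[
|\la Q(w,u),w\ra|\le\epsilon\|w\|_Y^2+C_\epsilon\|u\|_Y^2\|w\|_X^2 .
\]
Gronwall's lemma then gives an a priori bound that is uniform when $u$ is replaced by $\sigma u$, $0\le\sigma\le1$. The method of continuity concludes the proof.
\end{proof}

\begin{proposition}\label{cauchy}
For $f_0\in\D$, problem \eqref{landau} has a unique solution in $C([0,\infty);X)\cap L^2_{\rm loc}([0,\infty);Y)$. It stays in $\D$, conserves mass and energy, and satisfies
\begin{equation}\label{global}
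\sup_{t\ge0}\Big(\|f(t)\|_X^2+\int_t^{t+1}\|f(t')\|_Y^2\,dt'\Big)<\infty .
\end{equation}
\end{proposition}
\begin{proof}
Write the equation as $\partial_tf-Q(f_0,f)=Q(f-f_0,f)$, and let $f_1$ solve it with right-hand side zero and $f_1(0)=f_0$. As $t_1\to0$,
\[
\|f_1-f_0\|_{L^\infty(0,t_1;X)}+\|f_1\|_{L^2(0,t_1;Y)}\to0.
\]
So Lemmas \ref{tri} and \ref{linear} give a real local solution, by contraction in a small ball around $f_1$. For a short time $f(t)$ is close to $f_0$, and thus satisfies an inequality \eqref{gar}. For $f_-=\min(f,0)$ we get $\frac12\frac d{dt}\|f_-\|_X^2=\la Q(f,f_-),f_-\ra\le C\|f_-\|_X^2$, so $f\ge0$. Uniqueness follows from Lemma \ref{linear}, applied to a difference of solutions. Testing with $1$ and $|v|^2$ gives the conservation laws. Testing with $\log(1+f/\epsilon)$ and letting $\epsilon\to0$ gives the $H$-theorem.

Let $I_j=\int\la v\ra^jf$ and $k=\gamma+4$. Testing with $\la v\ra^k$ gives
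\[
I_k'\le k\iint|v-v_*|^\gamma\la v\ra^{k-2}\big(-2\la v\ra^2+k\la v_*\ra^2\big)f(v)f(v_*)\,dv\,dv_* .
\]
By the conservation laws, $|\cdot|^\gamma*f\ge c_0\la v\ra^\gamma$ for large $|v|$. By H\"older's inequality, $I_{k-2}I_{\gamma+2}\le I_2I_{k+\gamma-2}$. Hence $I_k'\le C+CI_{k+\gamma-2}-c_0I_{k+\gamma}$, and $I_k$ is bounded. So \eqref{gar} holds for $f(t)$ with constants independent of $t$, and
\[
\tfrac12\tfrac d{dt}\|f\|_X^2+c_0\|f\|_Y^2\le C_0\|f\|_X^2\le\tfrac{c_0}2\|f\|_Y^2+C\|f\|_{L^1}^2 .
\]
The last step uses the compactness of $Y\subset X$. This proves \eqref{global} on the interval of existence. If that interval were bounded, $\partial_tf$ would be square integrable on it with values in $Y'$. Then $f$ would have a limit in $\D$ at the endpoint and could be continued.
\end{proof}

\section{Gelfand-Shilov smoothing effect for large data}\label{S4}
For $t\in\CC$ and $z\in\CC^3$, the function $u(\theta,v)=f(\theta t,v+\theta z)$ formally solves
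\begin{equation}\label{param}
\partial_\theta u=tQ(u,u)+z\cdot\nabla u\quad(0<\theta<1),\qquad u(0)=f_0 .
\end{equation}
Let $\Omega$ be the set of $(t,z,f_0)\in\CC\times\CC^3\times X$ for which \eqref{param} has a solution $u=u_{t,z}\in Z$ with $(t,u)$ coercive for both $\beta=1/4$ and $\beta=1/8$. It contains $(0,\infty)\times\{0\}\times\D$, where $u_{t,0}(\theta)=f(\theta t)$.

\begin{proposition}\label{holo}
The set $\Omega$ is open. The solution $u_{t,z}$ is unique in $Z$ and depends holomorphically on $(t,z,f_0)\in\Omega$. If $(t,\sigma z,f_0)\in\Omega$ for $0\le\sigma\le1$, then
\begin{equation}\label{identify}
u_{t,z}(\theta)=\big(u_{t,0}(\theta)\big)^{\theta z}.
\end{equation}
\end{proposition}
\begin{proof}
By Lemma \ref{tri}, \eqref{param} is a continuous polynomial equation in $(u,t,z,f_0)$. Lemma \ref{linear} gives uniqueness and the invertibility of the differential in $u$. So the holomorphic implicit function theorem applies. For small real $z$, the function $u_{t,z}(\theta,v-\theta z)$ solves \eqref{param} with $z=0$ in the spaces with $\beta=1/8$. By uniqueness in those spaces it equals $u_{t,0}$. The identity $\hat u_{t,z}(\theta,\xi)=e^{i\theta z\cdot\xi}\hat u_{t,0}(\theta,\xi)$ then extends by analytic continuation in $z$.
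\end{proof}

\subsection*{A continuation principle}
Fix $f^\circ,\lambda',\eta,\delta$ as in Corollary \ref{sharpgar}, for both values of $\beta$. Fix also $\ell$ and $f_0$. We call $(t,z)$ \emph{good} if $t\ne0$, $(t,z,f_0)\in\Omega$ and
\begin{equation}\label{good}
\sup_{0\le\theta\le1}\Big[\frac t{|t|}u_{t,z}(\theta)-f^\circ\Big]_\ell\le\delta .
\end{equation}
Let $(t,z)$ be good and let $w\in Z$ solve $\partial_\theta w=tQ(u_{t,z},w)+z\cdot\nabla w+t\mathcal S$. Since
$|\la z\cdot\nabla w,w\ra|\le\lambda'|t|\|\nabla w\|_X^2+\frac{|z|^2}{4\lambda'|t|}\|w\|_X^2$, the corollary gives
\begin{equation}\label{energy}
\begin{split}
\frac12\frac d{d\theta}\|w\|_X^2+c_0|t|\|w\|_Y^2
\le{}&\Big(\frac{|z|^2}{4\lambda'|t|}+|t|(C_0+\eta\ell^{-2})\Big)\|w\|_X^2\\
&+|t||\la\mathcal S,w\ra| .
\end{split}
\end{equation}
The good set is closed in $\{t\neq0\}$. Indeed, along a convergent sequence of good points the solutions are bounded by \eqref{energy} with $w=u_{t,z}$. They then form a Cauchy sequence in $Z$ by Lemma \ref{linear}, and the limit is coercive by Corollary \ref{sharpgar}. By Proposition \ref{holo}, a point where \eqref{good} is strict is interior to the good set. Hence \emph{a path in $\{t\neq0\}$ starting at a good point is entirely good, provided \eqref{good} holds with $\delta/2$ on each of its good initial segments.}

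\begin{proof}[Proof of Theorem \ref{lower}]
Apply the above with $f^\circ=f_0$, $\eta=1$, and with $\lambda'$ replaced by some $\lambda''\in(\lambda',\lambda(f_0))$. When $\gamma=0$, take both numbers small. Let $t>0$ be small. Put $\ell=\sqrt{2s\lambda't|\log t|}$ if $\gamma$ is not an even integer, and let $\ell=r_0$ be a small constant otherwise. In both cases $t\ell^{-2}\to0$ as $t\to0$.

The point $(t,0)$ is good, by the continuity of $f$ at time zero. Suppose that $|z|\le\ell$ and that $(t,\sigma z)$ is good for $0\le\sigma\le1$. By \eqref{energy},
\begin{equation}\label{ubound}
\|u_{t,z}(\theta)\|_X\le2\|f_0\|_X\,e^{|z|^2/(4\lambda''t)} .
\end{equation}
By \eqref{identify} and \eqref{T2},
\[
[u_{t,z}(\theta)-f_0]_\ell\le C\|f(\theta t)-f_0\|_X+C\ell+CC_\gamma\ell^se^{\ell^2/(4\lambda''t)} .
\]
The last term vanishes if $\gamma$ is even. Otherwise it is a constant times
$|\log t|^{s/2}\,t^{\frac s2(1-\lambda'/\lambda'')}$. So the right-hand side is at most $\delta/2$ for $t\le t_0$, if $r_0$ and $t_0$ are small. Thus $(t,z)$ is good for all $|z|\le\ell$. The map $z\mapsto f(t)^z=u_{t,z}(1)\in X$ is therefore holomorphic near this ball and obeys \eqref{ubound}.

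We now pass to derivatives. We have $\partial^\alpha(f-\mu)=(-1)^{|\alpha|}\sqrt\mu A_+^\alpha g$. On the sphere $|z|=r$ of $\CC^3$ the monomials $z^\alpha$ are orthogonal, with mean square $2r^{2|\alpha|}\alpha!/(|\alpha|+2)!$. Hence
\begin{equation}\label{parseval}
\sum_{m\ge0}\frac{2r^{2m}}{m!\,(m+2)!}\|\nH^mg(t)\|_{L^2}^2\le C\sup_{|z|=r}\|f(t)^z-\mu^z\|_X^2 .
\end{equation}
Since $m!(m+2)!\le2((m+1)!)^2$, this proves \eqref{mainest} for $r\le\ell$. As $2s=2\gamma+7$, we obtain (ii) and the first claim of (iii). The choice $r=\sqrt t$ gives (i) for $t\le t_0$.

It remains to treat $t\ge t_0$, where we may assume $t_0\le1$. Let $\mathcal K$ consist of $f_0$ and of all $h\ge0$ with the mass and energy of $f_0$ and with $\|h\|_Y^2$ at most the supremum in \eqref{global}. This is a compact subset of $\D$. Each $f(t)$ with $t\ge t_0$ is the value, at a time in $[t_0,2]$, of a solution starting in $\mathcal K$. The compact set $[t_0,2]\times\{0\}\times\mathcal K$ has a neighbourhood in $\Omega$ on which $u$ is bounded. So there is $r_1>0$ such that $f(t)^z$ is holomorphic and bounded in $X$ for $|z|\le r_1$, uniformly in $t\ge t_0$. By \eqref{parseval}, this completes (i) and (iii).
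\end{proof}

\section{Solutions carrying two wave packets}\label{S5}
From now on $\gamma>0$ is not an even integer. Fix $f^\circ\in\D$ which is a finite positive combination of Gaussians $e^{-k|v-v_*|^2}$, $k\ge1$. Such data are dense in $\D$: truncate, convolve with a narrow Gaussian, and take Riemann sums. Put $\lambda=\lambda(f^\circ)$. After a rotation, this infimum is attained at some $v_0$ with $e=e_1$. Set $A=\lambda^{-1}(a*f^\circ)(v_0)$, so that $Ae_1=e_1$.

We fix a small $\eta>0$, then a large $H$, and finally let $N\to\infty$. Put
\[
T=(1+\eta)s\log N,\qquad W=T^2,\qquad\varepsilon=T^{-1},\qquad\nu_1=1,\quad\nu_2=\nu=1+\eta .
\]
The variables $(t,z)$ and $(\tau,x)$ are always related by
\begin{equation}\label{scale}
t=\frac{T+\tau}{\lambda N^2},\qquad z=\frac{x-2iTe_1}N .
\end{equation}
We also write $y=N(v-v_0)$. In this section, constants $C$ do not depend on $N$ or $H$.

\subsection*{The equation with frozen background}
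We first solve
\begin{equation}\label{model}
\partial_\tau\Phi=A:\nabla^2\Phi+Q(\Phi,\Phi).
\end{equation}
Away from frequency zero, $Q$ is the bilinear multiplier with symbol
$q(\xi,\zeta)=\hat a(\xi)\xi\cdot\xi-\hat a(\xi)\zeta\cdot\zeta$. Define $M_1=1$ and, for $k\ge2$ and $\xi=\xi^1+\dots+\xi^k$,
\begin{multline}\label{rec}
\Big(A\xi\cdot\xi-\sum_{j=1}^kA\xi^j\cdot\xi^j\Big)M_k(\xi^1,\dots,\xi^k)\\
=\sum_{l=1}^{k-1}q\Big(\sum_{j\le l}\xi^j,\sum_{j>l}\xi^j\Big)M_l(\xi^1,\dots,\xi^l)M_{k-l}(\xi^{l+1},\dots,\xi^k).
\end{multline}

\begin{lemma}\label{Mk}
There is a ball $B\subset\CC^3$ centred at $e_1$, depending only on $A$ and $\gamma$, such that $M_k$ is holomorphic and $|M_k|\le C^k$ on $B^k$. Moreover $M_k(e_1,\dots,e_1)=0$ for $k\ge2$.
\end{lemma}
\begin{proof}
Choose $B$ on which $\hat a$ is holomorphic and bounded and $|A\xi\cdot\xi-1|\le1/10$. Averages of points of $B$ lie in $B$. So the factor on the left of \eqref{rec} has modulus at least $0.9k^2-1.1k\ge k^2/3$, and $|q|\le Ck^2$ by homogeneity. Thus $\sup|M_k|\le C\sum_l\sup|M_l|\sup|M_{k-l}|$, and the bound follows by comparison with the Catalan numbers. The last claim follows by induction from $q(e_1,e_1)=0$.
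\end{proof}

We take $\eta$ smaller than a quarter of the radius of $B$. Fix a Schwartz function $\varphi\ge0$ with $\varphi(0)=1$ and $\hat\varphi$ supported in the unit ball. For $j=1,2$ put
\[
\Psi_j(\xi)=(2\pi)^{-3}W^3\hat\varphi\big(W(\xi-\nu_je_1)\big)\,e^{T(2\xi_1-A\xi\cdot\xi-2\nu_j+\nu_j^2)},
\]
and let $\Psi=-\kappa^{-1}\Psi_1+\varepsilon\Psi_2$. The exponential is $1+O(T/W)$ on the support of $\Psi_j$. Hence $\int\Psi_j\to1$ and $\|\nabla^l\Psi_j\|_{L^1}\le C_lW^l$. With $e_\xi(\tau,x)=e^{ix\cdot\xi-\tau A\xi\cdot\xi}$, set
\begin{equation}\label{series}
\Phi=\sum_{k\ge1}\Phi_k,\qquad\Phi_k(\tau,x)=\int M_k(\xi^1,\dots,\xi^k)\prod_{j=1}^ke_{\xi^j}(\tau,x)\Psi(\xi^j)\,d\xi^j .
\end{equation}
Convergence is proved in Lemma \ref{size}. By \eqref{rec}, $\Phi$ solves \eqref{model}. So
\[
U(t,v_0+z)=\lambda N^p\Phi(\tau,x)\quad\text{solves}\quad\partial_tU=\lambda A:\nabla^2U+Q(U,U).
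\]
The contribution of $\Phi_1$ to $U(0,v)$ is $\lambda N^p\varphi(y/W)\sum_j\alpha_je^{i\nu_jy_1}$, where
$\alpha_1=-\kappa^{-1}e^{-T}$ and $\alpha_2=\varepsilon e^{-(1-\eta^2)T}$. To obtain a nonnegative datum, we add the solution of
\[
\partial_tV=\lambda A:\nabla^2V,\qquad V(0,v)=\lambda N^p\varphi(y/W)\sum_{j=1}^2\big(\alpha_je^{-i\nu_jy_1}+2|\alpha_j|\big).
\]
With $\Theta(v)=e^{-(v-v_0)\cdot(v-v_0)}$, our approximate solution and initial datum are
\begin{gather*}
\fa=f^\circ+\Theta(U+V),\\
f_0^N=f^\circ+2\lambda N^p\Theta\,\varphi(y/W)\sum_{j=1}^2\big(\alpha_j\cos(\nu_jy_1)+|\alpha_j|\big)\ge0 .
\end{gather*}

\subsection*{Estimates of the approximate solution}
Let $\mathcal P$ be the set of $(t,z)$ such that
\[
|\tau|\le\sqrt T,\qquad H+2|\tau|\le\im x_1\le2T,\qquad|z|\le2T/N .
\]
It is stable under $z\mapsto\sigma z$ for $0\le\sigma\le1$, and contains $(t,0)$ for all $|\tau|\le\sqrt T$. Given $(t,z)\in\mathcal P$ and a function $h(t,v)$, we write $\tilde h(\theta,v)=h(\theta t,v+\theta z)$. Put
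\[
\omega(\theta)=e^{-(1-\theta)(1-\eta^2)T-\theta H}\le e^{-H},\qquad m(\theta)=N^s\omega(\theta).
\]
Since $m(0)=N^{-s\eta(1-\eta-\eta^2)}$, for small $\eta$ we have
\begin{equation}\label{m}
N^{-1}\le e^{-\eta T}\le m(0)\le N^{-2\eta},\qquad m(0)\le m(\theta)\le m(0)e^{\theta T}.
\end{equation}

\begin{lemma}\label{size}
For $(t,z)\in\mathcal P$, $0\le\theta\le1$ and $j,l\ge0$,
\begin{gather*}
|\nabla^j\tilde U|\le C_{j,l}N^{p+j}\omega(\theta)\la y/W\ra^{-l},\qquad
|\nabla^j\tilde V|\le C_{j,l}N^{p+j}\omega(0)\la y/W\ra^{-l},\\
|a*\tilde U|+N^{-1}|b*\tilde U|\le C\omega(\theta).
\end{gather*}
If $z=0$, one can replace $\omega(\theta)$ by $\omega(0)$.
\end{lemma}
\begin{proof}
We have $\tilde U=\lambda N^p\Phi(\tau^\theta,x^\theta+y)$ with $(\tau^\theta,x^\theta)=\theta(\tau,x)+(1-\theta)(-T,2iTe_1)$. Since $T/W\to0$, on the support of $\Psi_j$ we have
\[
|e_\xi(\tau^\theta,x^\theta)|\le2\exp\big(-\nu_j\im x_1^\theta-\nu_j^2\re\tau^\theta\big)\le2\omega(\theta).
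\]
If $z=0$, then $\im x_1^\theta=2T$ and $\re\tau^\theta\ge-T$, which gives the bound $2\omega(0)$. So $|\Phi_k|\le(C\omega(\theta))^k$. Each derivative in $y$ costs a factor $Ck$, and $\hat a,\hat b$ are bounded on the spectrum of $\Phi_k$. To obtain the decay in $y$, integrate by parts $l$ times in $\xi^1$. This costs $C_lW^l$, by Cauchy's inequalities for $M_k$. For large $H$ we can sum over $k$.

The spectrum of $V$, in the variable $y$, lies within $1/W$ of $\{0,-e_1,-\nu e_1\}$. There $|e^{i\theta Nz\cdot\xi-\theta\lambda N^2tA\xi\cdot\xi}|\le2$, because $\im z_1\le0$ and $\re t>0$. As $|\alpha_j|\le C\omega(0)$, the same integration by parts applies.
\end{proof}

The function $\tilde\Theta$ and its derivatives are $O(e^{-|v|^2/2})$. So the product of any of them with $\nabla^j\tilde U$ or $\nabla^j\tilde V$ has norm at most $T^CN^jm(\theta)$ in $X$, even with polynomial weights. An extra factor $|v-v_0|+|z|$ improves this bound by $T^C/N$. In particular $f_0^N\to f^\circ$ in $\D$. The difference $\fa(0)-f_0^N$ comes from the terms $k\ge2$ of \eqref{series}, so
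\begin{equation}\label{init}
\|\fa(0)-f_0^N\|_X\le T^Cm(0)\omega(0)\le N^{-1}.
\end{equation}
Put $h=\Theta(U+V)$ and $h_1=h-U=(\Theta-1)U+\Theta V$. Lemma \ref{size} with $z=0$ gives $\|h_1(\theta t)\|_{L^1_{\gamma+2}}\le T^CN^{-3/2}$. Using the lemma again, and then \eqref{T1} with $\ell=2T/N$, we find
\begin{equation}\label{h1}
\begin{gathered}
\|\tilde h_1\|_{L^2}\le T^CN^{s-1},\qquad[\tilde h_1]_{1/N}\le T^C/N,\\
[\tfa-f^\circ]_{1/N}\le Ce^{-H}+T^C/N .
\end{gathered}
\end{equation}

\begin{lemma}\label{resid}
Define $\mathcal R$ by $(\partial_\theta-z\cdot\nabla)\tfa=t\big(Q(\tfa,\tfa)-\mathcal R\big)$. Then
\[
|\la\mathcal R,w\ra|\le T^C(1+m(\theta))\big(\|w\|_Y+N\|w\|_X\big).
\]
If $z=0$, one can replace $m(\theta)$ by $m(0)$.
\end{lemma}
\begin{proof}
We omit the tildes. By the equations for $U$ and $V$,
\begin{align*}
\mathcal R={}&Q(\fa,f^\circ)+Q(h_1,h)+Q(U,\Theta V)\\
&+\big\{Q(f^\circ,h)-\lambda\Theta A:\nabla^2(U+V)\big\}+\big\{Q(U,\Theta U)-\Theta Q(U,U)\big\}.
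\end{align*}
Apply \eqref{trilin} with $\ell=1$ to the first term, and with $\ell=1/N$ to the next two. Their norms in $Y'$ are at most $C+T^Cm(\theta)$, $T^Cm(\theta)$ and $\omega(\theta)T^CNm(0)\le m(\theta)$, respectively.

For the two braces we use the nondivergence form of $Q$. The only term with two derivatives of $U$ or $V$ is $\Theta(a*f^\circ-\lambda A):\nabla^2(U+V)$, and
$|a*f^\circ-\lambda A|\le C(|v-v_0|+|z|)\la v\ra^{\gamma+1}$. All other terms contain at most one derivative of $U$ or $V$, with coefficients bounded by $C\la v\ra^{\gamma+2}e^{-|v|^2/2}$. So both braces have norm at most $T^CNm(\theta)$ in $X$.
\end{proof}

\subsection*{Comparison with the true solution}
We write $w_\lo=\chi(D/N)w$ and $w_\hi=w-w_\lo$.

\begin{lemma}\label{lowN}
For $w\in X$ and $|z|\le3T/N$,
\[
[w_\lo^z]_1+|(c*w_\lo^z)(v_0)|\le C\|w\|_X .
\]
\end{lemma}
\begin{proof}
Let $\ell=3T/N$. The part $\chi(\ell D)w^z$ is handled by \eqref{low} and \eqref{coef}. The rest has $L^2$ norm at most $e^{3T/10}\|w\|_{L^2}\le N^{2s/5}\|w\|_{L^2}$. We apply \eqref{high} to it, and note that $\ell^{s-2}N^{2s/5}\to0$ because $3s/5>2$.
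\end{proof}

\begin{proposition}\label{stab}
Let $\eta$ be small, then $H$ large, then $N$ large. Let $f_0\in\D$ satisfy $\|f_0-f_0^N\|_X\le N^{-1}$. Then the solution $t\mapsto f(t)\in X$ extends holomorphically to a neighbourhood of the disc $|\tau|\le\sqrt T$, and for $(t,z)\in\mathcal P$,
\[
\|f(t)-f^\circ\|_X\le N^{-\eta},\qquad\|f(t)^z-U(t)^z\|_{L^2}\le CN^{s-1/2}.
\]
\end{proposition}
\begin{proof}
We use the continuation principle with $\ell=1/N$ and $\lambda'=\lambda/(1+\eta)$, and with $\lambda\eta$ in place of $\eta$ in Corollary \ref{sharpgar}. The resulting $\delta$ is independent of $H$ and $N$. The point $\tau=0$, $z=0$ is good for large $N$, by continuous dependence on the datum, because $f_0\to f^\circ$ and $t\to0$. From there we first move $\tau$ radially with $z=0$, and then move $z$ radially. These paths reach every point of $\mathcal P$.

Let $(t,z)$ lie on a good initial segment. Put $u=u_{t,z}$, $w=u-\tfa$ and $w^0(\theta)=u_{t,0}(\theta)-\fa(\theta t)$. Then $w=(w^0)^{\theta z}$ by \eqref{identify}, $\|w(0)\|_X\le2/N$ by \eqref{init}, and
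\[
\partial_\theta w=tQ(u,w)+z\cdot\nabla w+t\big(Q(w,\tfa)+\mathcal R\big).
\]
Lemmas \ref{tri} and \ref{lowN} give
\[
\|Q(w_\lo,\tfa)\|_{Y'}\le C\|w^0\|_X\|\tfa\|_Y\le T^CNm(\theta)\|w^0\|_X .
\]
For $w_\hi$ we must avoid any power of $T$. We have
\[
N^p\|a*w_\hi\|_{L^2}+N^{p-1}\|b*w_\hi\|_{L^2}\le C\|w\|_X,
\]
and $e^{|v|^2/4}|\nabla^j\tfa|\le C(1+N^{p+j}e^{-H})$ for $j=0,1$. The divergence form of $Q$ therefore gives
\[
\|Q(w_\hi,\tfa)\|_{Y'}\le C(1+Ne^{-H})\|w\|_X .
\]
Insert these bounds and Lemma \ref{resid} into \eqref{energy}. Use Young's inequality, $1\le e^{\eta T}m(\theta)$ and $\lambda N^2|t|=(1+o(1))T$. If $H$ is large in terms of $\eta$, we obtain
\begin{equation}\label{gron}
\frac12\frac d{d\theta}\|w\|_X^2\le\Big(\frac{|z|^2}{4\lambda'|t|}+4\eta T\Big)\|w\|_X^2+T^Cm(\theta)^2\Big(\frac{e^{\eta T}}N+\|w^0\|_X\Big)^2 .
\end{equation}
For $z=0$ we have $w=w^0$, and $m(\theta)$ can be replaced by $m(0)$. Since $T^Cm(0)^2\le1$, Gronwall's lemma gives $\|w^0\|_X\le CN^{-1}e^{5\eta T}$. For general $z$ we have $|z|^2/(4\lambda'|t|)\le(1+2\eta)T$. So \eqref{gron} and \eqref{m} give $\|w\|_X\le CN^{-1}e^{(1+11\eta)T}$. For small $\eta$, these bounds imply
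\[
\|w^0\|_X\le N^{-1/2},\qquad\|w\|_X\le N^{s-1/2}.
\]
By Lemma \ref{lowN} and \eqref{high}, $[w]_{1/N}\le CN^{-1/2}$. Since $t/|t|\to1$, \eqref{h1} shows that the left side of \eqref{good} is at most $Ce^{-H}+o(1)\le\delta/2$. Hence all of $\mathcal P$ is good.

The extension is $f(t)=u_{t,0}(1)$. The two estimates follow from the bounds on $w^0(1)$ and $w(1)$, together with $\|h(t)\|_X\le T^Cm(0)$ and \eqref{h1}.
\end{proof}

\section{Optimality of the radius}\label{S6}
Let $f$ be as in Proposition \ref{stab}. In the variables \eqref{scale}, put
\[
F(\tau,x)=\lambda^{-1}N^{-p}f(t,v_0+z),\qquad E=-\kappa^{-1}\int e_\xi\Psi_1(\xi)\,d\xi,\qquad P=F-E .
\]
We write $x=(x_1,x')$, $\xi=(\xi_1,\xi')$ and $H_1=H+3$. For a function $h(x)=\int e^{ix\cdot\xi}\mathsf h(\xi)\,d\xi$ and $L\ge0$, set
\[
\tn h_L=\int e^{-H_1\xi_1+L|\xi'|+|\xi|}\,|\mathsf h(\xi)|\,d\xi .
\]
This norm controls $h$ for $|\im x_1-H_1|\le1$, $|\im x'|\le L$. It also controls each derivative of $h$ for $\im x_1=H_1$, $|\im x'|\le L$.

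\subsection*{The singular profile}
\begin{lemma}\label{profile}
If $H$ is large enough, then for each fixed $L$ and all large $N$ we have $\tn{P(\tau)}_L\le C\varepsilon$ for $|\tau|\le1/4$. Moreover, for $|\im x_1-H_1|<1$,
\[
\varepsilon^{-1}P(0,x_1,0)\longrightarrow G(x_1)=\sum_{k\ge0}G_ke^{i(\nu+k)x_1}\qquad(N\to\infty).
\]
The function $G$ is holomorphic for $\im x_1>0$, and $G(ir)\to+\infty$ as $r\downarrow0$.
\end{lemma}
\begin{proof}
For large $N$, the eight points $x=i(H_1\pm2,\pm(L+2),\pm(L+2))$ correspond to points of $\mathcal P$, since $|x-2iTe_1|^2=4T^2-4T\im x_1+|x|^2$. At each of them, Proposition \ref{stab} gives after rescaling $\|(F-\Phi)(\tau,x+\cdot)\|_{L^2}\le CN^{-1/2}$. By Plancherel's theorem and the Cauchy-Schwarz inequality, $\tn{F-\Phi}_L\le CN^{-1/2}$.

Now expand \eqref{series} in powers of $\varepsilon$. The weight in $\tn\cdot_L$ is submultiplicative, and for large $N$ each factor $e_\xi\Psi_j$ contributes at most $Ce^{-H}$, with $C$ independent of $H$ and $L$. So all the series below converge geometrically. The terms without $\Psi_2$ add up to $E+O(W^{-1})$, because $M_k(e_1,\dots,e_1)=0$ for $k\ge2$. The terms with at least two factors $\Psi_2$ are $O(\varepsilon^2)$. The terms with exactly one are $O(\varepsilon)$. Since $W^{-1}=\varepsilon^2$, this proves the bound and the convergence, with
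\[
G_k=(-\kappa)^{-k}\sum M_{k+1}(e_1,\dots,\nu e_1,\dots,e_1),
\]
the sum being over the $k+1$ positions of $\nu e_1$.

At these points, a term on the right of \eqref{rec} vanishes unless the block not containing $\nu e_1$ has length one. With $n=\nu+k-1$ we have
\[
q(e_1,ne_1)+q(ne_1,e_1)=-\kappa(n^2-1)(1-n^{-p}),
\]
and $(\nu+k)^2-\nu^2-k=k(k+2\nu-1)$. Hence $G_0=1$ and
\[
\frac{G_k}{G_{k-1}}=\frac{(k+\nu-2)(k+\nu)}{k(k+2\nu-1)}\big(1-(k+\nu-1)^{-p}\big)=1-\frac1k+O(k^{-2}).
\]
These ratios are positive because $\nu>1$. So $G_k>0$ and $kG_k$ has a positive limit, which proves the last claim.
\end{proof}

From now on $H$ is fixed, and constants may depend on it.

\subsection*{The nonlocal terms in the complex domain}
Let $S=H_1+1$, and let $\Delta\subset\CC$ be the triangle with vertices $\pm S+iH_1$ and $-i$. The singular point $0$ of $G$ is interior to it. We parametrize its slanted sides by
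\[
x_1(\sigma)=\pm(S-\sigma)+i(H_1-\sigma),\qquad0\le\sigma\le S .
\]
Put $a^\sharp=(1-\chi)\hat a$ and $c^\sharp=(1-\chi)\hat c$. Along these sides, the corresponding multipliers act like Volterra operators.

\begin{lemma}\label{volterra}
There is $K_0=K_0(\gamma)$ with the following property. Let $0\le\sigma\le S$, $x'\in\CC^2$ and $L\ge K_0S+|x'|$. Let $h=\int e^{ix\cdot\xi}\mathsf h\,d\xi$ with $e^{(S+L)|\xi|}\mathsf h\in L^1$. Then, at the point $(x_1(\sigma),x')$,
\[
|a^\sharp(D)h|+|c^\sharp(D)h|\le C\tn h_L+C\sup_{0\le r\le\sigma}\ \sup_{|y'-x'|\le K_0r}|h(x_1(\sigma-r),y')| ,
\]
where $y'\in\CC^2$ and $C$ depends only on $\gamma$ and $S$.
\end{lemma}
\begin{proof}
Let $\phi$ be $\hat c$ or an entry of $\hat a$, and let $-n$ be its degree, so that $n>3$. By analyticity near $e_1$, there is $C_1$ such that, for $\xi_1>2C_1|\xi'|$,
\[
\phi(\xi)=\sum_{\alpha\in\N^2}\phi_\alpha\,\xi'^\alpha\,\xi_1^{-n-|\alpha|},\qquad|\phi_\alpha|\le CC_1^{|\alpha|}.
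\]
Put $\varpi=1\mp i$, so that $e^{ix_1(\sigma)\xi_1}=e^{ix_1(0)\xi_1}e^{\sigma\varpi\xi_1}$, and define
\[
J(r,\xi')=\sum_\alpha\phi_\alpha\,\xi'^\alpha\,\frac{\varpi^{n+|\alpha|}r^{n+|\alpha|-1}}{\Gamma(n+|\alpha|)} .
\]
Since $\Gamma(n+|\alpha|)\ge\alpha!$, the moduli of the terms add up to at most $Cr^{n-1}e^{2C_1r|\xi'|}$. We claim that
\[
R(\xi)=e^{\sigma\varpi\xi_1}(1-\chi(\xi))\phi(\xi)-\int_0^\sigma J(r,\xi')e^{(\sigma-r)\varpi\xi_1}dr
\]
satisfies $|R(\xi)|\le Ce^{2C_1S|\xi'|}$. If $\xi_1\le1+2C_1|\xi'|$, each of the two terms satisfies this bound. Otherwise $\chi(\xi)=0$, and termwise integration gives $\phi(\xi)=\int_0^\infty J(r,\xi')e^{-r\varpi\xi_1}dr$. Then $R=\int_\sigma^\infty J(r,\xi')e^{(\sigma-r)\varpi\xi_1}dr$, and the bound follows again.

Take $K_0=3C_1$. Up to an error $C\tn h_L$, the value of $((1-\chi)\phi)(D)h$ at our point is thus
\[
\int_0^\sigma\big(J(r,D')h\big)(x_1(\sigma-r),x')\,dr .
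\]
Apply Cauchy's inequalities on the polydisc of radius $2C_1r$ around $x'$. They bound the integrand by $Cr^{n-1}\sum_\alpha2^{-|\alpha|/2}$ times the supremum in the statement.
\end{proof}

\subsection*{Going around the singularity}
\begin{proposition}\label{sing}
For all large $N$, every solution as in Proposition \ref{stab} satisfies
\[
\sup_{|\tau|\le1}\big\|e^{(2T+\sqrt T)|\xi|/N}\hat f(t)\big\|_{L^2}=\infty .
\]
\end{proposition}
\begin{proof}
Suppose that the supremum is finite for a sequence of solutions with $N\to\infty$. We assume no bound on its size. Then $F$ is holomorphic for $|\tau|<1$, $|\im x|<\sqrt T$. For fixed $L$ and large $N$, Lemma \ref{volterra} applies to $P(\tau)$. We shall show that $|P(0,x_1,0)|\le C\varepsilon$ on $\partial\Delta$.

\emph{Step 1. The equation for $P$.}
Split $f=f_\lo+f_\hi$ in the coefficients of \eqref{landau}. By analytic continuation,
$\partial_\tau F=\mathcal A:\nabla^2F-\mathcal CF$, where
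\begin{align*}
\mathcal A&=\lambda^{-1}(a*f_\lo^z)(v_0)+a^\sharp(D)F,\\
\mathcal C&=\lambda^{-1}N^{-2}(c*f_\lo^z)(v_0)+c^\sharp(D)F .
\end{align*}
Let $x$ stay in a fixed bounded set, so that $|z|\le3T/N$. By \eqref{high},
$(a*(f^\circ)^z_\lo)(v_0)=\lambda A+O(T/N)$. Lemma \ref{lowN} and Proposition \ref{stab} then give
\begin{equation}\label{AC}
\mathcal A=A+a^\sharp(D)F+O(N^{-\eta}),\qquad\mathcal C=c^\sharp(D)F+O(N^{-2}).
\end{equation}
We have $\partial_\tau E=A:\nabla^2E$. Also $Q(E,E)=O(W^{-1})$, because $q(e_1,e_1)=0$. Therefore
\begin{equation}\label{eqP}
\mathcal A:\nabla^2P=\partial_\tau P+\mathcal CP+O\big(|a^\sharp(D)P|+|c^\sharp(D)P|+\varepsilon\big).
\end{equation}

\emph{Step 2. A differential inequality.}
Fix one slanted side, and a constant $K\ge\max(K_0,1)$ to be chosen. Put $L=3KS$ and
\[
d(\sigma,\tau,x')=2S-\sigma-8S|\tau|-|x'|/K .
\]
We evaluate functions at the points $(\tau,x_1(\sigma),x')$ with $0\le\sigma\le S$ and $d>0$. There $|\tau|<1/4$ and $|x'|<2KS$. Let $\mathcal M(\bar\sigma)$ be the supremum of $|P|$ over such points with $\sigma\le\bar\sigma$. It is continuous in $\bar\sigma$. At $\sigma=0$, Lemma \ref{profile} shows that $P$ and its $x$-derivatives of order at most three are $O(\varepsilon)$. Since $K\ge K_0$, Lemma \ref{volterra} gives
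\[
|a^\sharp(D)P|+|c^\sharp(D)P|\le C(\mathcal M(\sigma)+\varepsilon).
\]
Suppose that $\mathcal M(\bar\sigma)\le\sqrt\varepsilon$. For $\sigma\le\bar\sigma$, \eqref{AC} shows that $\mathcal C$ is bounded and that
\[
\mathcal A=A-\kappa^{-1}\hat a(e_1)e^{ix_1-\tau}+o(1),\qquad\mathcal A_{11}=1-e^{ix_1-\tau}+o(1).
\]
The slanted sides are at distance at least $1/\sqrt2$ from $2\pi\mathbb Z$, so $|\mathcal A_{11}|$ is bounded below. Write $\nabla'=\nabla_{x'}$. Then \eqref{eqP} yields
\begin{equation}\label{ineq}
|\partial_1^2P|\le C_2\big(|\nabla'\partial_1P|+|\nabla'^2P|\big)+C\big(|\partial_\tau P|+\mathcal M(\sigma)+\varepsilon\big),
\end{equation}
where $C_2$ is independent of $K$, provided $N$ is large in terms of $K$.

\emph{Step 3. Integration along the side.}
For $\Lambda\ge1$ let
\[
\mathcal B=\sup_{\sigma\le\bar\sigma,\ d>0}e^{-\Lambda\sigma}d^{3/2}|\partial_1^2P| .
\]
This is finite because $P$ is holomorphic near the closure of the region. Moving $x'$ by $Kd/2$, or $\tau$ by $d/(16S)$, at most halves $d$. So Cauchy's inequalities give, with $C_*$ denoting absolute constants,
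\[
|\nabla'^j\partial_1^2P|\le C_*K^{-j}\mathcal Be^{\Lambda\sigma}d^{-3/2-j}\quad(j=1,2),\qquad|\partial_\tau P|\le16S\,\mathcal M(\sigma)/d .
\]
We integrate from $\sigma=0$ at fixed $(\tau,x')$, using $\partial_\sigma d=-1$. This gives
\begin{gather*}
|\partial_1P|\le C\varepsilon+C_*\mathcal Be^{\Lambda\sigma}d^{-1/2},\\
|\nabla'\partial_1P|+|\nabla'^2P|\le C\varepsilon+C_*K^{-1}\mathcal Be^{\Lambda\sigma}d^{-3/2}.
\end{gather*}
Integrate the first bound once more, using $d(r,\tau,x')\ge\sigma-r$ for $r\le\sigma$. We get
\begin{equation}\label{Mbound}
\mathcal M(\sigma)\le C\varepsilon+C_*\Lambda^{-1/2}\mathcal Be^{\Lambda\sigma}.
\end{equation}
Substituting into \eqref{ineq}, and using $d\le2S$, we find
\[
\mathcal B\le\big(C_2C_*K^{-1}+C\Lambda^{-1/2}\big)\mathcal B+C\varepsilon,
\]
with $C$ independent of $\Lambda$, $\bar\sigma$ and $N$. Choose $K$ and then $\Lambda$ so that the bracket is at most $1/2$. Then $\mathcal B\le C\varepsilon$, and \eqref{Mbound} gives $\mathcal M(\bar\sigma)\le C\varepsilon$, which is less than $\sqrt\varepsilon$ for large $N$. By continuity, $\mathcal M(S)\le C\varepsilon$.

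\emph{Step 4. Conclusion.}
The functions $\varepsilon^{-1}P(0,\cdot,0)$ are now uniformly bounded on both slanted sides. By Lemma \ref{profile} they are uniformly bounded on the top side, and hence on $\Delta$ by the maximum principle. By Montel's theorem, a subsequence converges in the interior of $\Delta$ to a bounded holomorphic function. This limit equals $G$ near the top side, and so wherever $\im x_1>0$. This contradicts $G(ir)\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
For $n\ge1$ let
\[
\mathcal E_n=\Big\{f_0\in\D:\ \rad(t)^2\ge\big(1+\tfrac1n\big)\,2s\lambda(f_0)\,t|\log t|\ \text{ for all }0<t<\tfrac1n\Big\}.
\]
By Theorem \ref{lower} and \eqref{radii}, the conclusion holds for every $f_0\notin\bigcup_n\mathcal E_n$. So it suffices to show that each $\mathcal E_n$ is nowhere dense.

Suppose that $\mathcal E_n$ is dense in a nonempty open subset of $\D$. Choose $f^\circ$ in that subset as in Section \ref{S5}, and take $\eta<1/n$. Since $f_0^N\to f^\circ$, for large $N$ there is $f_0\in\mathcal E_n$ with $\|f_0-f_0^N\|_X\le N^{-1}$. For real $|\tau|\le\sqrt T$, the continuity of $\lambda$ gives
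\[
2s\lambda(f_0)\,t|\log t|=\frac{1+o(1)}{1+\eta}\Big(\frac{2T}N\Big)^2 .
\]
Hence $\rad(t)>R:=(1+\eta_1)2T/N$ at these times, for some $\eta_1>0$ independent of $N$.

It remains to pass to complex times. Fix a large $N$ and consider
\[
\phi_j(\tau)=j^{-1}\log\big\|\mathbf 1_{\{j\le|\xi|<j+1\}}\hat f(t)\big\|_{L^2},\qquad j\ge1 .
\]
By Proposition \ref{stab}, these functions are subharmonic and at most $C/j$ near the disc $|\tau|\le\sqrt T$. On its real diameter, $\limsup_j\phi_j\le-R$. In each half-disc, the semicircle has harmonic measure $O(T^{-1/2})$ as seen from a point with $|\tau|<2$. Fatou's lemma therefore gives
\[
\limsup_{j\to\infty}\phi_j(\tau)\le-R':=-R(1-CT^{-1/2}),\qquad|\tau|<2 .
\]
By Hartogs' lemma \cite[Theorem 1.6.13]{Hor}, such a bound for a sequence of subharmonic functions bounded above holds uniformly on compact subsets. Thus $\sup_{|\tau|\le1}\|e^{r|\xi|}\hat f(t)\|_{L^2}<\infty$ for every $r<R'$. For large $N$ we have $R'>(2T+\sqrt T)/N$, which contradicts Proposition \ref{sing}.
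\end{proof}

\section{Appendix}\label{Appendix}
\subsection*{Comparison of the radii}
We prove \eqref{radii}. Let $\mathbb P_k$ be the spectral projection of $\mathcal H$ for the eigenvalue $k+\frac32$. Each $A_{+,j}$ raises $k$ by one, and $\sum_jA_{+,j}^*A_{+,j}=\mathcal H+\frac32$. Therefore
\[
\|\nH^mg\|_{L^2}^2=\sum_{k\ge0}(k+3)(k+4)\cdots(k+m+2)\,\|\mathbb P_kg\|_{L^2}^2 .
\]
For every $\epsilon>0$, the product lies between $(k+\frac32)^m$ and
\[
\big((1+\epsilon)k\big)^m+\big((1+\epsilon^{-1})(m+2)\big)^m.
\]
Since $\sqrt m/(m!)^{1/m}\to0$, the upper limit in \eqref{radii} is unchanged when $\nH^m$ is replaced by $\mathcal H^{m/2}$. By the spectral theorem it then equals $1/\rho(t)$. Finally, $\partial^\alpha(f-\mu)=\pm\sqrt\mu A_+^\alpha g$ gives $\||\xi|^m(\hat f-\hat\mu)\|_{L^2}\le C\|\nH^mg\|_{L^2}$, so $\rho(t)\le\rad(t)$.

\subsection*{The ellipticity constant of the Maxwellian}
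By rotation invariance we may take $e=e_1$. The function $a_{11}(v)=|v|^\gamma(v_2^2+v_3^2)$ is even in each $v_j$ and nondecreasing in each $|v_j|$. Convolution with a centred Gaussian in one coordinate preserves these properties. Hence $a_{11}*\mu$ is smallest at the origin, and
\[
\lambda(\mu)=\frac23\int|v|^{\gamma+2}\mu\,dv=\frac{2^{3+\gamma/2}}{3\sqrt\pi}\,\Gamma\Big(\frac{\gamma+5}2\Big).
\]

\begin{thebibliography}{99}
\bibitem{Ang} S. B. Angenent, Nonlinear analytic semiflows, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990), 91--107.
\bibitem{CaoLX} H. Cao, W.-X. Li and C.-J. Xu, Analytic smoothing effect of the spatially inhomogeneous Landau equations for hard potentials, arXiv:2205.02992.
\bibitem{CGZ} J.-Y. Chemin, I. Gallagher and P. Zhang, On the radius of analyticity of solutions to semi-linear parabolic systems, arXiv:2004.03908.
\bibitem{CLX} H. Chen, W.-X. Li and C.-J. Xu, Analytic smoothness effect of solutions for spatially homogeneous Landau equation, arXiv:0910.1291.
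\bibitem{DV} L. Desvillettes and C. Villani, On the spatially homogeneous Landau equation for hard potentials. I, Comm. Partial Differential Equations 25 (2000), 179--259.
\bibitem{FH} N. Fournier and D. Heydecker, Stability, well-posedness and regularity of the homogeneous Landau equation for hard potentials, arXiv:2009.12940.
\bibitem{GK} Z. Gruji\'c and I. Kukavica, Space analyticity for the Navier-Stokes and related equations with initial data in $L^p$, J. Funct. Anal. 152 (1998), 447--466.
\bibitem{Guo} Y. Guo, The Landau equation in a periodic box, Comm. Math. Phys. 231 (2002), 391--434.
\bibitem{HS} I. Herbst and E. Skibsted, Analyticity estimates for the Navier-Stokes equations, arXiv:0907.4351.
\bibitem{Hor} L. H\"ormander, \emph{An Introduction to Complex Analysis in Several Variables}, 3rd ed., North-Holland, 1990.
\bibitem{LZ} D. Li and P. Zhang, On the refined analyticity radius of 3-D generalized Navier-Stokes equations, arXiv:2406.10865.
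\bibitem{LX} H.-G. Li and C.-J. Xu, Analytic Gelfand-Shilov smoothing effect of the spatially homogeneous Landau equation, arXiv:2205.10482.
\bibitem{LLW} W.-X. Li, L. Liu and H. Wang, On the radius of analyticity and Gevrey regularity for the Boltzmann equation, arXiv:2601.13560.
\bibitem{LM} J.-L. Lions and E. Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications}, Vol. I, Springer, 1972.
\bibitem{MPX} Y. Morimoto, K. Pravda-Starov and C.-J. Xu, A remark on the ultra-analytic smoothing properties of the spatially homogeneous Landau equation, arXiv:1301.5566.
\bibitem{Wal} W. Walter, An elementary proof of the Cauchy-Kowalevsky theorem, Amer. Math. Monthly 92 (1985), 115--126.
\bibitem{XX} C.-J. Xu and Y. Xu, The analytic Gelfand-Shilov smoothing effect of the Landau equation with hard potential, arXiv:2311.01855.
\bibitem{cheap} Sharp instantaneous analyticity radius for a three-dimensional cheap Navier-Stokes model, preprint, arXiv:2612.49930.
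\end{thebibliography}

\end{document}
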